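\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{Structural Stability of the Ott--Antonsen Reduction\\
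for Multi-Population Networks with General Higher-Order Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\paragraph{Abstract.}
The Ott--Antonsen reduction replaces the mean-field limit of a network of
heterogeneous phase oscillators by a few ordinary differential equations. It
requires that each oscillator responds to the network through the first harmonic
of its own phase only, and that there is no Brownian noise. Generic oscillator
networks do not meet these requirements. We prove that the reduction nevertheless
remains valid for all time. For any number of populations with Lorentzian
frequencies, any smooth higher-order coupling and any initial state of finite
entropy, the order parameters satisfy the Ott--Antonsen equations up to an error
whose long-time root mean square is $O(\varepsilon+D)$. Here $\varepsilon$ is the
size of the higher harmonics and $D$ is the noise strength. The linear rate in
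$\varepsilon$ is optimal, and for driven populations an echo shows that the time
average cannot be dropped. The reduction holds at the same rate for Gaussian
frequencies, and with vanishing error for every frequency density. The proof rests
on a Lyapunov functional for the Ott--Antonsen manifold that combines the entropy
with a Hardy space norm in the frequency variable. Its positivity is the sharp
Lebedev--Milin inequality.
\vspace{3mm}
\hrule

\section{Introduction}

Networks of oscillators serve as models for circadian clocks, cortical rhythms,
Josephson arrays and power grids. If the units interact weakly, each is described
by a phase, and the prototype is the Kuramoto model~\cite{Kuramoto}
\begin{equation}\label{eq:kuramoto}
\dot\theta_k=\omega_k+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_k).
\end{equation}
As $N\to\infty$ the state becomes a density and the dynamics are
infinite-dimensional. Ott and Antonsen~\cite{OA08} found an invariant family of
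densities on which, for Lorentzian frequencies of half-width $\Delta$, the order
parameter $R=\lim\frac1N\sum_je^{i\theta_j}$ obeys the single equation
$\dot R=-\Delta R+\frac K2R(1-|R|^2)$. Their method extends to several populations
and to higher-order interactions, and it has become the main analytical tool for
large oscillator networks; see~\cite{BGLM,SA}.

However, the reduction rests on assumptions that networks of real oscillators
violate. First, the velocity of an oscillator may contain only the first harmonic
of its own phase. Already near a Hopf bifurcation, phase reduction produces second
harmonics in both pairwise and triplet terms~\cite{AR}. These destroy the
M\"obius structure~\cite{WS,MMS} behind the reduction, and they allow for
multibranch states~\cite{Daido,KP} and echoes~\cite{OPAG}. Second, the invariant
family does not survive Brownian noise. Third, even without these perturbations
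the family attracts only in a weak sense~\cite{OA09,OHA,EM}, so the usual
persistence theory for invariant manifolds does not apply. Bick, B\"ohle and
Kuehn~\cite{BBK}, whose multi-population framework we adopt, single out the
restriction to one harmonic as the main drawback of the reduction. They also ask
for a measure-theoretic Ott--Antonsen theory and for the effects of heterogeneity
and noise.

So far, rigorous work has concerned the unperturbed problem. The closest result is
due to Dietert and Fernandez~\cite{DF}, who proved attraction for sinusoidal
coupling and data that are analytic in the frequency; see also~\cite{CP,KL}. For
noise and for higher harmonics there are perturbation expansions and approximate
closures~\cite{VRP,TGKP,GTKP,Tokunaga}. To our knowledge none of them comes with
an error bound for long times. Estimates of Dobrushin type, as in~\cite{BBK}, give
a bound $\varepsilon e^{Ct}$, which is lost after a time of order
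$\log(1/\varepsilon)$.

Here we prove an error bound that holds for all time. Let $R$ be the vector of
order parameters of a mean-field network with arbitrary smooth coupling and
Lorentzian frequencies, and let $F$ be the Ott--Antonsen vector field obtained by
discarding the higher harmonics and the noise. Our main result,
Theorem~\ref{thm:main}, implies
\begin{equation}\label{eq:intro}
\int_0^T|\dot R-F(R)|^2\,\d t\le C\big(H^\ini+(\varepsilon^2+D^2)\,T\big)
\qquad\text{for all }T\ge0,
\end{equation}
where $H^\ini$ is the initial entropy. Nothing is assumed to be small, and the
collective dynamics may be chaotic. This has several consequences. First, the
long-time statistics of the network are close to being invariant under the
reduced flow. Second, attractors of the reduced equations confine the network
for times of order $(\varepsilon+D)^{-2}$. Third, the reduction describes large
finite noisy networks over infinite times. Finally, the estimate extends to
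non-Lorentzian frequencies.

The proof uses a new Lyapunov functional. One of its ingredients is an energy with
weights $1/n$ on a half-line of the variable dual to the frequency. Energies of
this kind were used for sinusoidal coupling by Dietert~\cite{Dietert}. We observe
that a signed version of this energy is unaffected by \emph{every} coupling
function, and that the entropy makes up exactly for its lack of positivity.

The paper is organized as follows. Section~\ref{sec:model} introduces the model
and its reduction. In Section~\ref{sec:lyapunov} we construct the functional and
prove the basic estimate for one population in a given field.
Section~\ref{sec:stability} contains the results for networks,
Section~\ref{sec:examples} two examples, and Section~\ref{sec:discussion} some
open problems.

\section*{Notation}

Let $\S=\R/2\pi\Z$, let $\D$ be the open unit disc and $\H$ the upper half-plane.
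We write $\norm{\cdot}_p$ for the norm of $L^p(\S,\d\theta)$ and $\norm{\cdot}$ for
that of $L^2(\R,\d\omega)$. A probability density $m$ on $\S$ has moments and
entropy
\[
m_n=\int_\S e^{in\theta}m\,\d\theta,\qquad H(m)=\int_\S m\log(2\pi m)\,\d\theta\ge0 .
\]
For $Z\in\D$, the Poisson kernel and an associated number are
\[
\Pi_Z(\theta)=\frac{1-|Z|^2}{2\pi|1-\bar Ze^{i\theta}|^2},\qquad
\beta(Z)=\frac{|Z|}{1-|Z|^2}.
\]
The moments of $\Pi_Z$ are $Z^n$, $n\ge0$. A real velocity field
$v=\sum_kv_ke^{ik\theta}$ is split as $v=v^\flat+v^\sharp$, where $v^\flat$
contains the modes $|k|\le1$.

For $\zeta=\omega_0+i\Delta\in\H$ we put
\[
\varphi_\zeta(\omega)=\frac{\sqrt{\Delta/\pi}}{\omega-\bar\zeta},\qquad
P_\zeta=|\varphi_\zeta|^2 ,
\]
so that $P_\zeta$ is the Lorentzian density with center $\omega_0$ and half-width
$\Delta$. The Hardy space $\mathcal H^2\subset L^2(\R)$ consists of the functions
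$\int_0^\infty U(\xi)e^{i\omega\xi}\,\d\xi$ with $U\in L^2$. It contains
$\varphi_\zeta$. We denote by $Q$ the orthogonal projection onto
$(\mathcal H^2)^\perp$. A \emph{Schur function} is a holomorphic map $\H\to\D$,
identified with its boundary values on $\R$. Finally,
\[
\langle f\rangle=\limsup_{T\to\infty}\Big(\frac1T\int_0^Tf(t)^2\,\d t\Big)^{1/2}
\]
is the long-time root mean square of $f$.

\section{The Mean-Field Model and its Reduction}\label{sec:model}

\subsection{The Characteristic Equations}

We consider $M$ populations. As in~\cite{BBK}, population $\sigma$ has a
multi-index $s^\sigma$ with entries in $\{1,\dots,M\}$, which lists the
populations that act on it jointly, and a real coupling function
$G_\sigma\in C^2(\S^{|s^\sigma|}\times\S)$. An oscillator of population $\sigma$
has a frequency $\omega$ with density $g_\sigma$, and its phase obeys
\begin{subequations}\label{eq:model}
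\begin{align}
\d\theta&=\big(\omega+v_\sigma(t,\theta)\big)\,\d t+\sqrt{2D}\,\d B_t,\\
v_\sigma(t,\theta)&=\int_{\S^{|s^\sigma|}}G_\sigma(\alpha,\theta)
\prod_l\rho_{s^\sigma_l}(t,\d\alpha_l).
\end{align}
\end{subequations}
Here $D\ge0$, $B$ is a Brownian motion, and $\rho_\sigma(t)$ is the law of the
phase in population $\sigma$. The order parameters are
$R_\sigma=\int e^{i\theta}\rho_\sigma(t,\d\theta)$. Existence and uniqueness for
arbitrary initial laws, and the convergence of finite networks on bounded time
intervals, follow from the classical fixed-point and coupling arguments, in which
$\omega$ is a passive parameter~\cite{Sznitman,DdH,BBK}.

Unless stated otherwise, the initial phase has a conditional density
$m^\ini_\sigma(\cdot,\omega)$, which we take to be uniform where $g_\sigma$
vanishes. We put
\[
L=\max_\sigma\sup|G_\sigma|,\qquad
\varepsilon=\max_\sigma\sup_\alpha\norm{\partial_\theta G^\sharp_\sigma(\alpha,\cdot)}_2 .
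\]
Then $|v_\sigma|\le L$ and $\norm{\partial_\theta v_\sigma^\sharp}_2\le\varepsilon$.
Note that $\varepsilon$ measures only the higher harmonics in the last argument
of $G_\sigma$. The dependence on $\alpha$ is unrestricted.

\subsection{The Ott--Antonsen Equations}

Given a field $v(t,\theta)$ and $\zeta\in\H\cup\R$, consider the Riccati equation
\begin{equation}\label{eq:riccati}
\dot Z=i\zeta Z+i\big(v_{-1}+v_0Z+v_1Z^2\big).
\end{equation}
For real $\zeta=\omega$ this is the equation for $Z=e^{i\theta}$ under
$\dot\theta=\omega+v^\flat$. Its flow consists of M\"obius automorphisms of $\D$,
so the flow on $\S$ carries $\Pi_{Z(0)}$ to $\Pi_{Z(t)}$~\cite{MMS}. For
$\Im\zeta=\Delta>0$ we have
$\frac{\d}{\d t}|Z|^2=-2\Delta|Z|^2+2(1-|Z|^2)\Re(iv_{-1}\bar Z)$. Hence, if
$|v_1|\le L$,
\begin{equation}\label{eq:b}
\beta(Z(t))\le b:=\max\{\beta(Z(0)),L/\Delta\}\qquad\text{for all }t\ge0 .
\end{equation}

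\begin{definition}
A family of densities $m(\cdot,\omega)=\Pi_{z(\omega)}$ with a Schur function $z$
is an \emph{Ott--Antonsen state}.
\end{definition}

For such a state the Poisson formula gives
$\int mP_\zeta\,\d\omega=\Pi_{z(\zeta)}$. Suppose that $g_\sigma=P_{\zeta_\sigma}$.
If $\varepsilon=D=0$, Ott--Antonsen states are preserved, and their order
parameters solve $\dot R=F(R)$ with
\begin{equation}\label{eq:F}
F_\sigma(R)=i\zeta_\sigma R_\sigma+i\iint e^{i\theta}G^\flat_\sigma(\alpha,\theta)\,
\Pi_{R_\sigma}(\theta)\prod_l\Pi_{R_{s^\sigma_l}}(\alpha_l)\,\d\alpha\,\d\theta .
\end{equation}
We use~\eqref{eq:F} as the definition of $F$ for all $\varepsilon$ and $D$. Since
$G_\sigma\in C^2$, the field $F$ extends to $\bar\D^M$ with some Lipschitz
constant $\Lambda$. It generates a semiflow $Y_t$ there.

\subsection{One Population in a Given Field}\label{sec:driven}

The main estimate does not use how the field is generated. Let $v(t,\theta)$ be
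measurable in $t$ and $C^1$ in $\theta$, with $v$ and $\partial_\theta v$ bounded
and $|v_1|\le L$. Let $m(t,\cdot,\omega)$ be the density of the solution of
$\d\theta=(\omega+v)\,\d t+\sqrt{2D}\,\d B_t$ with initial density
$m^\ini(\cdot,\omega)$. Fix $\zeta=\omega_0+i\Delta\in\H$, and put
\[
\rho=\int mP_\zeta\,\d\omega,\qquad r_n=\int m_nP_\zeta\,\d\omega,\qquad
\bar H(m)=\int H(m(\cdot,\omega))P_\zeta\,\d\omega .
\]
If $r_1$ is absolutely continuous, we define the \emph{closure error} $\chi(t)$ by
\begin{equation}\label{eq:chi}
\dot r_1=(i\zeta-D)r_1+i\int_\S e^{i\theta}v\rho\,\d\theta+\Delta\chi .
\end{equation}
Thus $\chi$ is the error made when the frequency integral is evaluated by a
residue at $\zeta$.

\section{A Lyapunov Functional for the Ott--Antonsen Manifold}\label{sec:lyapunov}

Throughout this section we work in the setting of Section~\ref{sec:driven}, and we
write $\varphi=\varphi_\zeta$ and $P=P_\zeta$.

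\subsection{Definition and Positivity}

The first Lebedev--Milin inequality~\cite[Section~5.1]{Duren} states that for a
real trigonometric polynomial $u=2\Re\sum_{n\ge1}u_ne^{in\theta}$,
\begin{equation}\label{eq:LM}
\log\Big(\frac1{2\pi}\int_\S e^u\,\d\theta\Big)\le\sum_{n\ge1}n|u_n|^2 .
\end{equation}
We need its well-known dual form, the logarithmic Hardy--Littlewood--Sobolev
inequality on the circle; cf.~\cite{Beckner}.

\begin{lemma}\label{lem:LM}
Every probability density $m$ on $\S$ satisfies $\sum_{n\ge1}|m_n|^2/n\le H(m)$.
Equality holds for Poisson kernels.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\int um\le H(m)+\log(\frac1{2\pi}\int e^u)$. Take
$u_n=\bar m_n/n$ for $n\le N$, use~\eqref{eq:LM}, and let $N\to\infty$. The
expansion
\begin{equation}\label{eq:ell}
\log(2\pi\Pi_Z)=\log(1-|Z|^2)+2\Re\sum_{n\ge1}\frac{\bar Z^ne^{in\theta}}n
\end{equation}
gives $H(\Pi_Z)=-\log(1-|Z|^2)=\sum_{n\ge1}|Z|^{2n}/n$.
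\end{proof}

\begin{definition}
For a family $m$ with $\bar H(m)<\infty$ and $Z\in\D$, let
\begin{equation}\label{eq:functional}
\F(m,Z)=\int\Big(H(m)-\sum_{n\ge1}\frac{|m_n|^2}n\Big)P\,\d\omega
+2\sum_{n\ge1}\frac{\norm{Q(\varphi m_n)}^2}n+\sum_{n\ge1}\frac{|r_n-Z^n|^2}n .
\end{equation}
\end{definition}

All three terms are finite and nonnegative by Lemma~\ref{lem:LM}. The first
measures how far the densities are from Poisson kernels. The second measures how
far their moments are from being analytic in $\omega$. The third is the distance
from $\rho$ to $\Pi_Z$. To differentiate $\F$ we use a different expression, which
involves the signed energy
\[
\Omega(m)=\sum_{n\in\Z\setminus\{0\}}\frac{\norm{Q(\varphi m_n)}^2}n .
\]

\begin{lemma}\label{lem:functional}
We have
\begin{equation}\label{eq:functional2}
\F(m,Z)=\Omega(m)+\bar H(m)-\int_\S\rho\log(2\pi\Pi_Z)\,\d\theta .
\end{equation}
Moreover, $\F(m,0)\le2\bar H(m)$. If $m$ is the Ott--Antonsen state of a Schur
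function $z$ and $\bar H(m)<\infty$, then $\F(m,z(\zeta))=0$.
\end{lemma}

\begin{proof}
Let $\Theta=\varphi/\bar\varphi=(\omega-\zeta)/(\omega-\bar\zeta)$. There is an
orthogonal decomposition
\[
L^2(\R)=(\mathcal H^2)^\perp\oplus\C\varphi\oplus\Theta\mathcal H^2 .
\]
The first two components of $f=\varphi m_n$ have norms $\norm{Qf}$ and $|r_n|$.
Complex conjugation exchanges $\mathcal H^2$ and $(\mathcal H^2)^\perp$, so the
third has norm $\norm{(1-Q)(\bar\Theta f)}=\norm{Q(\Theta\bar f)}$. Since
$\Theta\bar f=\varphi m_{-n}$, we obtain
\[
\norm{Q(\varphi m_{-n})}^2=\int|m_n|^2P\,\d\omega-\norm{Q(\varphi m_n)}^2-|r_n|^2 .
\]
Therefore the first two terms of~\eqref{eq:functional} add up to
$\Omega+\bar H-\sum_{n\ge1}|r_n|^2/n$. By~\eqref{eq:ell}, the third term equals
$\sum_{n\ge1}|r_n|^2/n-\int\rho\log(2\pi\Pi_Z)$. This
proves~\eqref{eq:functional2}.

Next, $\Omega\le\sum_{n\ge1}\norm{\varphi m_n}^2/n\le\bar H$ by
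Lemma~\ref{lem:LM}, which gives the bound for $Z=0$. For an Ott--Antonsen state,
$\varphi m_n=\varphi z^n\in\mathcal H^2$ and $r_n=z(\zeta)^n$ for $n\ge1$. So all
three terms of~\eqref{eq:functional} vanish.
\end{proof}

\subsection{Evolution of the Functional}\label{sec:regular}

In this subsection we assume that $\zeta=i$ and $D=0$, and that $v$ is a
trigonometric polynomial of fixed degree with bounded coefficients. We also assume
that $m^\ini$ is smooth in $\theta$, with each derivative bounded and $m^\ini$
bounded below by a positive constant, uniformly in $\omega$. In the coordinate
$\theta-\omega t$ the field obeys bounds that do not depend on $\omega$. Hence
$m(t)$ has the same properties on bounded time intervals. In particular,
$m_n(t,\omega)$ decays faster than any power of $n$, uniformly in $\omega$, which
justifies the termwise operations below. The moments satisfy
\begin{equation}\label{eq:moments}
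\dot m_n=in\Big(\omega m_n+\sum_kv_km_{n+k}\Big).
\end{equation}

In the next lemma, $j_n$ plays the role of the flux $\int\omega m_nP\,\d\omega$,
which need not converge absolutely. The point is that the field does not appear
in~\eqref{eq:omega}.

\begin{lemma}\label{lem:omega}
For every $T>0$ there are functions $j_n\in L^2(0,T)$, $n\ge1$, such that
\begin{gather}
\dot r_n=in\Big(j_n+\sum_kv_kr_{n+k}\Big),\label{eq:flux}\\
\Omega(m(T))+\int_0^T\sum_{n\ge1}\big(|r_n|^2+|j_n|^2\big)\,\d t\le\Omega(m(0)).
\label{eq:omega}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $f$ and $\omega f$ lie in $L^2(\R)$, and write
$f=(2\pi)^{-1/2}\int U(\xi)e^{i\omega\xi}\,\d\xi$. Multiplication by $i\omega$
corresponds to $-\partial_\xi$, and $Q$ to restriction to $\xi<0$. Thus
\begin{equation}\label{eq:outflow}
2\Re\big(Q(i\omega f),Qf\big)_{L^2}=-|U(0)|^2
=-\frac1{2\pi}\Big|\int f\,\d\omega\Big|^2 .
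\end{equation}
For $\kappa>0$ let $h=(1-i\kappa\omega)^{-1}$, which is bounded and analytic in
$\H$. For $n\in\Z$ put
\[
f_n=\varphi hm_n,\qquad r_n^\kappa=\int hm_nP\,\d\omega,\qquad
j_n^\kappa=\int\omega hm_nP\,\d\omega,
\]
and let $\Omega^\kappa=\sum_{n\ne0}\norm{Qf_n}^2/n$. Then $\omega f_n\in L^2$, and
the $f_n$ satisfy~\eqref{eq:moments}. Since $\varphi=\sqrt\pi(\omega-i)P$, we have
$\int f_n\,\d\omega=\sqrt\pi(j_n^\kappa-ir_n^\kappa)$. By~\eqref{eq:outflow},
\[
\dot\Omega^\kappa=-\frac12\sum_{n\ne0}|j_n^\kappa-ir_n^\kappa|^2
+2\Re\Big(i\sum_{n\ne0}\sum_{n'\in\Z}v_{n'-n}(Qf_{n'},Qf_n)_{L^2}\Big).
\]
We may include $n=0$ in the double sum, because $f_0=\varphi h\in\mathcal H^2$.
The double sum is then real, since $v_{-k}=\bar v_k$. Hence the last term
vanishes, and
\begin{equation}\label{eq:omegakappa}
\Omega^\kappa(T)+\frac12\int_0^T\sum_{n\ne0}|j_n^\kappa-ir_n^\kappa|^2\,\d t
=\Omega^\kappa(0).
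\end{equation}

Now let $\kappa\to0$. By dominated convergence, $\Omega^\kappa\to\Omega$ and
$r^\kappa\to r$. By~\eqref{eq:omegakappa}, $j^\kappa$ is bounded in
$L^2(0,T;\ell^2(\Z\setminus\{0\}))$, so a subsequence has a weak limit $j$. The
pair $(r^\kappa,j^\kappa)$ satisfies~\eqref{eq:flux} for all $n\ne0$, and hence so
does $(r,j)$. As $r_{-n}=\bar r_n$, it follows that $j_{-n}=\bar j_n$. Therefore
\[
|j_n-ir_n|^2+|j_{-n}-ir_{-n}|^2=2\big(|j_n|^2+|r_n|^2\big),
\]
and~\eqref{eq:omega} follows from~\eqref{eq:omegakappa} by weak lower
semicontinuity.
\end{proof}

\begin{lemma}\label{lem:dissipation}
Let $Z$ solve~\eqref{eq:riccati} with $Z(0)\in\D$. Put $\F(t)=\F(m(t),Z(t))$ and
$S=\partial_\theta(v^\sharp\Pi_Z)/\Pi_Z$. Then
\[
\F(T)+\int_0^T\sum_{n\ge1}\big(|r_n-Z^n|^2+|j_n-iZ^n|^2\big)\,\d t
\le\F(0)-\int_0^T\!\!\int_\S S\,(\rho-\Pi_Z)\,\d\theta\,\d t .
\]
\end{lemma}

\begin{proof}
We treat the three terms of~\eqref{eq:functional2}. The first is covered by
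Lemma~\ref{lem:omega}. For the second, the continuity equation gives
\begin{equation}\label{eq:entropy}
\frac{\d}{\d t}\bar H(m)=-\int_\S\rho\,\partial_\theta v\,\d\theta .
\end{equation}
For the third, let $\ell=\log(2\pi\Pi_Z)$. The right-hand side
of~\eqref{eq:riccati} is the sum of $-Z$ and a M\"obius part. Under the M\"obius
part alone, $\Pi_Z$ solves the continuity equation for $v^\flat$, that is,
$\partial_t\ell+v^\flat\partial_\theta\ell+\partial_\theta v^\flat=0$. The
contribution of $-Z$ to $\partial_t\ell$ is read off from~\eqref{eq:ell}. Since
$S=\partial_\theta v^\sharp+v^\sharp\partial_\theta\ell$, we get
\[
\partial_t\ell+v\,\partial_\theta\ell=-\partial_\theta v+S
+\sum_{n\ge1}\big(2|Z|^{2n}-2\Re(\bar Z^ne^{in\theta})\big).
\]
By~\eqref{eq:ell} and~\eqref{eq:flux},
\begin{align}
\frac{\d}{\d t}\int_\S\rho\ell\,\d\theta
&=\int_\S\rho\,(\partial_t\ell+v\,\partial_\theta\ell)\,\d\theta
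+2\Re\sum_{n\ge1}i\bar Z^nj_n\notag\\
&=\int_\S\rho\,(S-\partial_\theta v)\,\d\theta
+\sum_{n\ge1}\big(2|Z|^{2n}-2\Re(\bar Z^nr_n)+2\Re(i\bar Z^nj_n)\big).
\label{eq:cross}
\end{align}
Add the time integral of~\eqref{eq:entropy} to~\eqref{eq:omega}, and subtract the
time integral of~\eqref{eq:cross}. The terms with $\partial_\theta v$ cancel, and
the sums over $n$ complete the two squares. Finally,
$\int S\,\Pi_Z\,\d\theta=0$, so $\rho$ may be replaced by $\rho-\Pi_Z$ in the
source term.
\end{proof}

\subsection{The Stability Estimate}

The source term in Lemma~\ref{lem:dissipation} is linear in the quantity that is
being dissipated. This yields an estimate without any smallness condition. We now
drop the assumptions of Section~\ref{sec:regular}.

\begin{theorem}\label{thm:driven}
In the setting of Section~\ref{sec:driven}, suppose that $\bar H(m^\ini)<\infty$.
Let $Z$ solve~\eqref{eq:riccati} with $Z(0)\in\D$, and let $b$ be as
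in~\eqref{eq:b}. Then $r_1$ is absolutely continuous, and for all $T\ge0$,
\begin{multline}\label{eq:driven}
\sum_{n\ge1}\frac{|r_n(T)-Z(T)^n|^2}n
+\Delta\int_0^T\big(\norm{\rho-\Pi_Z}_2^2+|\chi|^2\big)\,\d t\\
\le C_0\Big(\F(m^\ini,Z(0))+\frac{(1+b)^3}\Delta
\int_0^T\big(\norm{\partial_\theta v^\sharp}_2^2+D^2\big)\,\d t\Big),
\end{multline}
where $C_0$ is an absolute constant.
\end{theorem}

\begin{proof}
Passing to the variables $\Delta t$, $\theta-\omega_0t$ and
$(\omega-\omega_0)/\Delta$ divides $v$ and $D$ by $\Delta$ and leaves the claim
unchanged. So we assume $\zeta=i$.

\emph{Step 1: regular data and $D=0$.} Let the assumptions of
Section~\ref{sec:regular} hold. We have
$\sup_\theta|\partial_\theta\log\Pi_Z|=2\beta(Z)\le2b$ and
$\norm{v^\sharp}_2\le\frac12\norm{\partial_\theta v^\sharp}_2$. Hence
$\norm S_2\le(1+b)\norm{\partial_\theta v^\sharp}_2$. Parseval's identity gives
$\sum_{n\ge1}|r_n-Z^n|^2=\pi\norm{\rho-\Pi_Z}_2^2$. By
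Lemma~\ref{lem:dissipation} and Young's inequality,
\[
\F(T)+\int_0^T\Big(\frac\pi2\norm{\rho-\Pi_Z}_2^2+|j_1-iZ|^2\Big)\,\d t
\le\F(0)+\frac{(1+b)^2}{2\pi}\int_0^T\norm{\partial_\theta v^\sharp}_2^2\,\d t .
\]
By~\eqref{eq:functional}, $\F(T)$ dominates the first term of~\eqref{eq:driven}.
Comparing~\eqref{eq:chi} with~\eqref{eq:flux} gives $\chi=i(j_1-ir_1)$, so
$|\chi|\le|j_1-iZ|+|r_1-Z|$. This proves~\eqref{eq:driven}.

\emph{Step 2: general data and $D=0$.} Replace $m^\ini$ by its convolution in
$\theta$ with $\Pi_\eta$, $0<\eta<1$, and $v^\sharp$ by a Fej\'er mean. Then Step~1
applies, with the same $Z$. The Fej\'er mean does not increase
$\norm{\partial_\theta v^\sharp}_2$. The convolution does not increase $\bar H$,
and it multiplies $m_n$ by $\eta^{|n|}$. By~\eqref{eq:functional2}, the upper
limit of the initial functional as $\eta\to1$ is therefore at most
$\F(m^\ini,Z(0))$. As both approximations are removed, the initial densities
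converge in $L^1$ and the flows converge uniformly. So $r_n(t)$ converges for all
$n$ and $t$. The closure errors are bounded in $L^2(0,T)$, and any weak limit
satisfies~\eqref{eq:chi}. Now~\eqref{eq:driven} follows by lower semicontinuity.

\emph{Step 3: $D>0$.} We condition on the path $X_t=\sqrt{2D}B_t$. The phase
$\theta-X_t$ then solves the noiseless equation with the field $v(t,\theta+X_t)$,
which has the same values of $|v_1|$ and $\norm{\partial_\theta v^\sharp}_2$.
Apply Step~2 to this field, with the same $Z(0)$, and rotate back by $X_t$. We
obtain~\eqref{eq:driven}, without the term $D^2$, for random objects $\rho^X$,
$Z^X$ and $\chi^X$. Here $\beta(Z^X)\le b$ and $\rho=\E\rho^X$. By It\^o's
formula, \eqref{eq:chi} holds with $\chi=\E\chi^X$. By Jensen's inequality,
\eqref{eq:driven} therefore holds with $\Pi_Z$ replaced by $\E\Pi_{Z^X}$ and $Z^n$
by $c_n=\E(Z^X)^n$.

It remains to compare $c_n$ with $Z^n$. It\^o's formula gives
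\[
\dot c_n=-nc_n+in\big(v_{-1}c_{n-1}+v_0c_n+v_1c_{n+1}\big)-Dn^2c_n,\qquad n\ge1,
\]
and $Z^n$ solves the same system without the last term. The differences
$d_n=c_n-Z^n$ decay geometrically in $n$, and $d_0=0$ and $d_n(0)=0$. The terms
containing $v$ are skew-symmetric with respect to $\sum_{n\ge1}|d_n|^2/n$. Thus
\[
\frac{\d}{\d t}\sum_{n\ge1}\frac{|d_n|^2}n
=-2\sum_{n\ge1}(1+Dn)|d_n|^2-2D\Re\sum_{n\ge1}n\bar d_nZ^n
\le-\sum_{n\ge1}|d_n|^2+D^2\sum_{n\ge1}n^2|Z|^{2n}.
\]
The last sum equals $\beta(Z)^2\sqrt{1+4\beta(Z)^2}\le2(1+b)^3$. Integrating in
time and using the triangle inequality completes the proof.
\end{proof}

\subsection{Optimality}

The order of the error in Theorem~\ref{thm:driven} cannot be improved, and no
bound that is uniform in time can hold. The second statement is proved by means of
an echo, a phenomenon studied for oscillator populations in~\cite{OPAG}.

\begin{proposition}\label{prop:optimal}
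Let $\zeta=i$, $D=0$ and $0<a<1$.
\begin{enumerate}
\item[(a)] For $v=a\sin2\theta$ and uniform initial phases,
$\inf_{Z\in\D}\norm{\rho(t)-\Pi_Z}_1\ge a/5$ for large $t$.
\item[(b)] There are a field $v=v^\sharp$ with $|\partial_\theta v|\le2a$, an
initial Ott--Antonsen state with $|z|\le0.9$, and a time $T$, such that the
solution of~\eqref{eq:riccati} with $Z(0)=z(i)$ satisfies $|r_1(T)-Z(T)|\ge1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By symmetry $r_1=0$. The phase $2\theta$ is driven by a first harmonic, so the
reduction is exact for it and gives $\dot r_2=-2r_2-a(1-r_2^2)$. Hence
$|r_2|\to a/(1+\sqrt{1+a^2})>2a/5$. Moreover,
$\norm{\rho-\Pi_Z}_1\ge\max\{|Z|,|r_2-Z^2|\}\ge|r_2|/2$.

(b) Choose $J$ such that the intervals $I_l=\{|\omega-2al|<a\}$, $|l|\le J$, have
total $P$-measure above $0.95$. Apply the fields $a\sin(2\theta-4alt)$ one after
another, each for a time $\tau$, and set $v=0$ after the final time $T_1$. In the
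variable $2\theta$, stage $l$ acts by a M\"obius map. In a rotating frame it is
hyperbolic for $\omega\in I_l$ and elliptic for $\omega\notin\bar I_l$. So for
$\omega\in\bigcup_lI_l$, exactly one of these maps is unbounded as
$\tau\to\infty$, and their product leaves every compact set. Such a product maps
the complement of a short arc into a short arc. In the variable $\theta$, two
complementary half-circles are thus mapped, up to a set of small measure, close to
two antipodal points. Put
\[
\gamma_k(\omega)=\frac1{2\pi}\int_\S e^{i\theta(T_1)}e^{-ik\theta(0)}\,\d\theta(0).
\]
It follows that $|\gamma_{-1}|\to2/\pi$ on $\bigcup_lI_l$. Fix $\tau$ such that
$\int|\gamma_{-1}|P\,\d\omega>0.6$.

A Fej\'er mean of the phase factor of $\gamma_{-1}$ is a band-limited function $y$
with $|y|\le1$, and we can arrange that $|\int\gamma_{-1}\bar yP\,\d\omega|>0.6$.
For large $\tau'$, $z=0.9\,e^{i\omega\tau'}y$ is a Schur function with
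$|z|\le0.9$. Start from $\Pi_z$ and let $T=T_1+\tau'$. Then
\[
r_1(T)=\int e^{i\omega\tau'}\Big(\gamma_0+\sum_{k\ge1}
\big(\gamma_kz^k+\gamma_{-k}\bar z^k\big)\Big)P\,\d\omega .
\]
By the Riemann--Lebesgue lemma, this tends to
$0.9\int\gamma_{-1}\bar yP\,\d\omega$ as $\tau'\to\infty$. The limit has modulus
above $0.54$, whereas $|Z(T)|\le e^{-T}$.
\end{proof}

By~\eqref{eq:driven}, the echo in (b) cannot occur before a time of order
$a^{-2}$.

\section{Structural Stability of the Reduction}\label{sec:stability}

We return to the network~\eqref{eq:model} and write $\delta=\varepsilon+D$.

\subsection{Lorentzian Frequencies}

\begin{theorem}\label{thm:main}
Let $g_\sigma=P_{\zeta_\sigma}$, and suppose that
$H^\ini=\sum_\sigma\int H(m_\sigma^\ini)g_\sigma\,\d\omega$ is finite. Then the
vector $R$ of order parameters is absolutely continuous, and for all $T\ge0$,
\begin{equation}\label{eq:main}
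\int_0^T\Big(|\dot R-F(R)|^2+\sum_\sigma\norm{\rho_\sigma-\Pi_{R_\sigma}}_1^2\Big)\,\d t
\le C\big(H^\ini+\delta^2T\big).
\end{equation}
The constant $C$ depends only on $L$, the widths $\Im\zeta_\sigma$ and the
multi-indices. If all populations start in Ott--Antonsen states,
then~\eqref{eq:main} holds without the term $H^\ini$, with $C$ depending also on
$\max_\sigma|R_\sigma(0)|<1$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:driven} to each population, with the field $v_\sigma$
generated by the solution. Take $Z_\sigma(0)=0$ in general, and
$Z_\sigma(0)=R_\sigma(0)$ for Ott--Antonsen states. By
Lemma~\ref{lem:functional}, the initial functionals add up to at most $2H^\ini$ in
the first case, and they vanish in the second. So it suffices to bound the
integrand in~\eqref{eq:main} by a multiple of
$\delta^2+\sum_\sigma(\norm{\rho_\sigma-\Pi_{Z_\sigma}}_2^2+|\chi_\sigma|^2)$.

By~\eqref{eq:b}, $Z_\sigma$ stays in a compact subset of $\D$. Hence$\norm{\Pi_w-\Pi_{Z_\sigma}}_1\le C|w-Z_\sigma|$ for all $w\in\D$, by smoothness
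if $w$ is near $Z_\sigma$ and by the trivial bound $2$ otherwise. Since
$|R_\sigma-Z_\sigma|\le\norm{\rho_\sigma-\Pi_{Z_\sigma}}_1$, we get
\[
\norm{\rho_\sigma-\Pi_{R_\sigma}}_1\le C\norm{\rho_\sigma-\Pi_{Z_\sigma}}_2 .
\]
Now compare~\eqref{eq:chi} with~\eqref{eq:F}. We have
$\norm{v_\sigma^\sharp}_\infty\le C\varepsilon$ and $|G^\flat_\sigma|\le3L$. The
$L^1$ distance between two products of densities is at most the sum of the
distances between the factors. Therefore
\[
|\dot R_\sigma-F_\sigma(R)|\le\Im\zeta_\sigma\,|\chi_\sigma|+D+C\varepsilon
+C\sum_{\sigma'}\norm{\rho_{\sigma'}-\Pi_{R_{\sigma'}}}_1 .\qedhere
\]
\end{proof}

Proposition~\ref{prop:optimal}(a) is an instance of~\eqref{eq:model}, so the
factor $\varepsilon^2$ in~\eqref{eq:main} is optimal.

\subsection{Consequences for the Dynamics}

For $\tau>0$, we measure the deviation of $R$ from the reduced flow on a time
window by
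\[
\mathcal D_\tau(t)=\sup_{0\le s\le\tau}|R(t+s)-Y_s(R(t))| .
\]

\begin{corollary}\label{cor:dynamics}
Under the assumptions of Theorem~\ref{thm:main}, the following hold with constants
that depend on $F$ and $C$ but not otherwise on $\delta$.
\begin{enumerate}
\item[(a)] $\int_0^T\mathcal D_\tau^2\,\d t\le C_\tau(H^\ini+\delta^2(T+\tau))$
for all $T$.
\item[(b)] Let $\lambda$ be a limit point, as $T\to\infty$, of the distribution of
$R(t)$ over $0\le t\le T$. Then the Wasserstein-1 distance between $\lambda$ and
its image under $Y_\tau$ is at most $C_\tau\delta$. In particular, as
$\delta\to0$ these measures accumulate only on invariant measures of the reduced
flow.
\item[(c)] Let $\mathcal A\subset\D^M$ be a compact asymptotically stable set of
$Y$, and $U$ a neighborhood of it. There are a neighborhood $U'$ and $c>0$ such
that every solution starting from Ott--Antonsen states with $R(0)\in U'$ satisfies
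$R(t)\in U$ for $0\le t\le c\,\delta^{-2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\mathcal D_\tau(t)^2\le\tau e^{2\Lambda\tau}\int_t^{t+\tau}|\dot R-F(R)|^2\,\d s ,
\end{equation}
and (a) follows by integration. For a $1$-Lipschitz function $f$, the time
averages of $f(R(t))$ and $f(R(t+\tau))$ have the same limit. So
$|\int f\circ Y_\tau\,\d\lambda-\int f\,\d\lambda|\le\langle\mathcal D_\tau\rangle$,
which gives (b).

For (c), let $U_\eta$ denote the $\eta$-neighborhood of $\mathcal A$. Choose
$\eta'<\eta$ and $\tau$ such that $U_{2\eta}\subset U$, the closure of $U_{\eta'}$
lies in $\D^M$, $Y_s(U_{\eta'})\subset U_\eta$ for all $s\ge0$, and
$Y_\tau(U_{\eta'})\subset U_{\eta'/2}$. On $[0,c\delta^{-2}]$ the integral of
$|\dot R-F(R)|^2$ is at most $Cc$. By~\eqref{eq:gronwall}, for small $c$ the
deviation is less than $\eta'/2$ on every window of length at most $\tau$ in this
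interval. Induction over the windows proves (c) with $U'=U_{\eta'}$.
\end{proof}

In the presence of noise, we can let $t\to\infty$ before $N\to\infty$. Consider
the finite network with $N$ oscillators per population, obtained
from~\eqref{eq:model} by using independent Brownian motions and replacing each
$\rho_\sigma$ by the empirical measure. Let $\mathcal D^N_\tau$ be defined through
its order parameters.

\begin{corollary}\label{cor:finite}
Let $D>0$, and suppose that the empirical frequency distributions converge weakly
to $P_{\zeta_\sigma}$. Then, for arbitrary initial phases,
\[
\limsup_{N\to\infty}\,\limsup_{T\to\infty}\,\frac1T\int_0^T
\E\,\mathcal D^N_\tau(t)^2\,\d t\le C_\tau\delta^2 .
\]
\end{corollary}

\begin{proof}
Consider a solution of~\eqref{eq:model} with arbitrary initial laws having these
frequency marginals. Given $\omega$ and $\theta(0)$, Girsanov's theorem shows that
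the law of $\theta(1)$ has relative entropy at most $L^2/4D$ with respect to a
wrapped Gaussian of variance $2D$. By convexity, the total entropy at time $1$ is
at most a constant $H_D$. By Corollary~\ref{cor:dynamics}(a), for each $T_0$,
\[
\int_1^{1+T_0}\mathcal D_\tau^2\,\d t\le C_\tau\big(H_D+\delta^2(T_0+\tau)\big).
\]
The left-hand side is a bounded continuous functional of the path $R$. Every
sequence of initial empirical measures has a weakly convergent subsequence, along
which the mean-field limit holds on $[0,1+T_0+\tau]$. So the finite network obeys
the same bound in expectation, up to an error that tends to $0$ as $N\to\infty$,
uniformly in the initial phases. Apply this at the times $0,T_0,2T_0,\dots$ using
the Markov property, and then let $T_0\to\infty$.
\end{proof}

\subsection{General Frequency Distributions}

For a general density $g_\sigma$, the Ott--Antonsen ansatz leads to one Riccati
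equation for each frequency. Let $z_\sigma(t,\zeta)$ solve~\eqref{eq:riccati} with
the field $v_\sigma$ and $z_\sigma(0,\zeta)=0$. It is a Schur function of $\zeta$,
continuous up to $\R$. The ansatz predicts the phase density
\[
\rho^{\mathrm{OA}}_\sigma(t)=\int\Pi_{z_\sigma(t,\omega)}\,g_\sigma(\omega)\,\d\omega .
\]

\begin{theorem}\label{thm:general}
Let the $g_\sigma$ and $m_\sigma^\ini$ be arbitrary densities. For every $\sigma$
and every finite signed measure $\nu$ on $\H$,
\[
\big\langle\norm{\rho_\sigma-\rho_\sigma^{\mathrm{OA}}}_1\big\rangle
\le2\Big\lVert g_\sigma-\int P_\zeta\,\d\nu(\zeta)\Big\rVert_{L^1(\R)}
+C_1\delta\int\frac{(1+L/\Im\zeta)^{3/2}}{\Im\zeta}\,\d|\nu|(\zeta),
\]
where $C_1$ is an absolute constant. In particular, the left-hand side tends to
$0$ as $\delta\to0$ with $L$ fixed, uniformly in the initial state. It is
$O(\delta)$ if $e^{y|\xi|}\hat g_\sigma(\xi)$ belongs to the Sobolev space
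$W^{1,2}(\R)$ for some $y>0$, as is the case for Gaussians.
\end{theorem}

\begin{proof}
We drop the index $\sigma$, keep the field fixed, and may assume that the last
integral is finite. The evolution of $m$ is linear and contracts the $L^1$ norm.
So replacing $m^\ini$ by $m^\ini*\Pi_\eta$ changes $\rho(t)$ by an amount that
tends to $0$ as $\eta\to1$, uniformly in $t$. Hence we may assume that $m^\ini$ is
bounded. Then $\bar H(m^\ini)$ is bounded uniformly in $\zeta$.

In the integral $\rho-\rho^{\mathrm{OA}}=\int(m-\Pi_{z(t,\omega)})g\,\d\omega$,
replacing $g$ by $\int P_\zeta\,\d\nu$ costs at most the first term of the bound.
By the Poisson formula, what remains is
\[
\int\Big(\int mP_\zeta\,\d\omega-\Pi_{z(t,\zeta)}\Big)\,\d\nu(\zeta).
\]
Apply Theorem~\ref{thm:driven} for each $\zeta$, with $b=L/\Im\zeta$, and use
Minkowski's inequality. The contribution of the initial functional to the root
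mean square is $O(T^{-1/2})$, which proves the bound.

For the last two claims, put $\nu$ on the line $\Im\zeta=y$. If its density there
is $g$, the first term is $2\norm{g-P_{iy}*g}_{L^1}$, which tends to $0$ with $y$.
Under the Sobolev assumption, $e^{y|\xi|}\hat g$ is the Fourier transform of an
integrable function. With this function as the density of $\nu$, the first term
vanishes.
\end{proof}

\section{Examples of Phase Oscillator Networks}\label{sec:examples}

In both examples the frequencies have the density $P_{i\Delta}$, and the initial
entropy is finite.

\subsection{One Population near a Hopf Bifurcation}

Consider the coupling function
\begin{align*}
G(\alpha,\theta)&=K_1\sin(\alpha_1-\theta)+K_2\sin(2\alpha_1-\alpha_2-\theta)
+K_3\sin(\alpha_1-\alpha_2+\alpha_3-\theta)\\
&\quad+K_4\sin(2\alpha_1-2\theta)+K_5\sin(\alpha_1+\alpha_2-2\theta).
\end{align*}
Up to phase lags, these are the interactions that arise from phase reduction near
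a Hopf bifurcation, where $K_2,\dots,K_5$ are proportional to the bifurcation
parameter~\cite{AR}. The reduction is exact if $K_4=K_5=0$ and $D=0$, and this
case was used in~\cite{SA} to explain abrupt synchronization transitions. In
general, $\varepsilon\le2\sqrt\pi(|K_4|+|K_5|)$ and
\[
F(R)=\tfrac12R\,\big((1-|R|^2)(K_1+(K_2+K_3)|R|^2)-2\Delta\big).
\]
This is a gradient field, $F=-\nabla V$. Hence
$\frac{\d}{\d t}V(R)\le-\frac12|F(R)|^2+\frac12|\dot R-F(R)|^2$, and
Theorem~\ref{thm:main} gives $\langle|F(R)|\rangle\le C\delta$. Suppose that the
zeros of $F$ on $[0,1]$ are simple. Then the distance from $|R|$ to these zeros
has root mean square $O(\delta)$ along every solution. For $K_2=K_3=0$ and
$K_1>2\Delta$, the zeros are $0$ and Kuramoto's value $\sqrt{1-2\Delta/K_1}$.

\subsection{Three Populations with Heteroclinic Switching}

Following~\cite{Bick,BBK}, let three populations, indexed modulo $3$, interact
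through
\[
G_\sigma(\alpha,\theta)=K\sin(\alpha_3-\theta)+a\sin(2\alpha_3-2\theta)
-K^-\sin(\alpha_1-\alpha_2+\alpha_3-\theta),
\]
with $s^\sigma=(\sigma-1,\sigma-1,\sigma)$. Then $\varepsilon=2\sqrt\pi|a|$. Under
the reduced flow, the amplitudes $x_\sigma=|R_\sigma|^2$ satisfy
\[
\dot x_\sigma=x_\sigma\big((1-x_\sigma)(K-K^-x_{\sigma-1})-2\Delta\big).
\]
Let $K>2\Delta$, $K^->2K$ and $x^*=1-2\Delta/K$. The saddle $(x^*,0,0)$ has the
transverse eigenvalues $-(K^--K)x^*$ and $Kx^*$. In the plane $x_2=0$ its unstable
orbit tends to $(0,0,x^*)$, so by cyclic symmetry there is a heteroclinic cycle.
Contraction exceeds expansion, and hence the cycle is asymptotically
stable~\cite{KM}. By Corollary~\ref{cor:dynamics}(c), solutions of the full
mean-field model that start from Ott--Antonsen states near the cycle remain near
it for a time of order $(|a|+D)^{-2}$.

\section{Discussion and Outlook}\label{sec:discussion}

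We have shown that the Ott--Antonsen equations describe heterogeneous oscillator
networks for all time, even when the structure that makes them exact is absent.
Higher harmonics and noise act as a forcing of the reduced equations that is small
in mean square. Apart from the Riccati equation itself, the argument uses three
facts: the signed energy $\Omega$ does not see the coupling, the entropy changes
at a rate determined by the phase density alone, and the Lebedev--Milin inequality
is sharp on Poisson kernels. Theorem~\ref{thm:driven} holds for arbitrary fields,
so it applies equally to networks with delays or external driving.

Several questions remain open. Our results do not say which invariant set of the
reduced flow a solution selects. In the first example, we have not excluded rare
transitions between the equilibria, and we have not proved convergence to a single
partially locked state. The echo of Proposition~\ref{prop:optimal} uses a designed
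field, and we do not know whether a fixed autonomous network can generate such
echoes by itself.

The constants diverge as $\Delta\to0$. Some divergence is unavoidable, since
identical oscillators with sinusoidal coupling retain the constants of motion
of~\cite{WS}, but we have not optimized the dependence on $\Delta$. Finally,
Corollary~\ref{cor:finite} uses noise to bound the entropy. Its analogue for
finite deterministic networks over infinite times would need a new idea.

\end{document}
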